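\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{One-sided and convex solutions for optimal stopping problems with a finite horizon or in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a real-valued random walk or L\'evy process and an infinite horizon, the optimal stopping problem is known to have a one-sided solution whenever the reward function is increasing and logconcave. This paper determines the reward functions whose stopping regions keep their shape under all processes when the horizon is finite or the process is multidimensional. With a finite horizon, solutions are always one-sided if and only if the level sets of the reward are translates of one another and its profile has a logconcave derivative. For logconcave rewards on $\R^d$ with curved level sets, the same condition is necessary even when the horizon is infinite. We also classify, for $d\ge2$ and without smoothness assumptions, the continuous rewards vanishing at infinity whose stopping regions are always convex. They have ellipsoidal level sets and are parametrized by one concave function. The only strictly positive ones are the Gaussian functions.
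\end{abstract}

\noindent\emph{Keywords:} optimal stopping; one-sided solution; finite horizon; convex stopping region; logconcave function; random walk; L\'evy process.

\noindent 2020 Mathematics Subject Classification: Primary 60G40; Secondary 60G51, 52A20, 62L15.

\section{Introduction}

Let $Y=\{Y_t\}_{t\ge0}$ be a random walk or a L\'evy process in $\R^d$ with $Y_0=0$. Given a continuous reward function $g:\R^d\to[0,\infty)$, a discount rate $q\ge0$ and a horizon $T\in(0,\infty]$, consider
\begin{equation}\label{e1.1}
V(x)=\sup_{\tau}E\left(e^{-q\tau}g(x+Y_\tau)\mathbf 1_{\{\tau\le T,\ \tau<\infty\}}\right),
\end{equation}
where $\tau$ ranges over all stopping times. The problem is called perpetual if $T=\infty$. Its stopping region is
$$
D=\{x\in\R^d: V(x)=g(x)>0\}.
$$
We say that the solution is \emph{one-sided} in a direction $e$ if $x\in D$ implies $x+te\in D$ for all $t\ge0$. Each line parallel to $e$ then carries a single threshold, possibly infinite.

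The one-sided theory is complete for $d=1$ and $T=\infty$. After the explicit solutions for special rewards in \cite{DLT,Mo,NS}, Lin and Yao \cite{LY} proved that every increasing logconcave reward has a one-sided solution under every random walk and L\'evy process. (``Increasing'' is meant in the weak sense.) Related proofs and formulas for the threshold are in \cite{CI,Lin}. Hsiau, Lin and Yao \cite{HLY} had shown that monotonicity and logconcavity are forced if a threshold rule is optimal for every Brownian motion with drift.

Both restrictions matter. Take $g(x)=\sqrt{x^+}$, $q=0$, $T=1$ and steps $\pm1$ with probabilities $0.6$ and $0.4$. Then $1\in D$ but $100\notin D$. In the plane, take $g(x)=e^{-|x|}$, $Y_t=te$ with $|e|=1$, $0<q<1$ and $T=\infty$. Then $D$ is the complement of a convex cone. Both rewards are logconcave. This raises three questions.
\begin{itemize}
\item[(Q1)] Which rewards have one-sided solutions under all processes when the horizon is finite?
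\item[(Q2)] Which logconcave rewards on $\R^d$ have one-sided solutions in all perpetual problems?
\item[(Q3)] Which rewards on $\R^d$ always have a convex stopping region?
\end{itemize}

We give a necessary and sufficient condition in each case, for (Q3) among rewards vanishing at infinity. Section 2 shows that the answer to (Q1) is $g(x)=\varphi(x_1-f(x_2,\dots,x_d))$, where $f$ is arbitrary and the \emph{derivative} of $\varphi$ is logconcave. Section 3 shows that (Q2) has the same answer with one exception: for affine $f$, logconcavity of $\varphi$ itself is enough. This exception is the theorem of Lin and Yao, which therefore survives no curvature of the level sets. The main result is Theorem \ref{t4.1}, which answers (Q3) for $d\ge2$. Convexity under all L\'evy processes forces $g$ to be a radial function of a Euclidean norm, and the admissible profiles are exactly those generated by a concave function through formula (\ref{e4.1}). Apart from the exception just mentioned, these conditions remain sufficient for arbitrary processes and arbitrary discounting. Section 5 has concluding remarks, and the lemmas are proved in Section 6.

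Earlier work on these questions concerns particular processes or rewards. For one-dimensional diffusions, the shape of the finite-horizon stopping region can be read from the generator applied to $g$ (Jacka and Lynn \cite{JL}). With jumps, the boundary of the American put is analysed by Lamberton and Mikou \cite{LM}. Glasserman, Li and Pirjol \cite{GLP} obtain total positivity of Bermudan prices from logconcavity of the increments. In higher dimensions, Broadie and Detemple \cite{BD} and Villeneuve \cite{Vi} prove convexity and monotonicity properties of exercise regions, mainly for convex piecewise affine payoffs. A recent algorithm of Egami and Koike \cite{EK} covers multidimensional diffusions whose stopping region is convex.

Some classical ideas are used below. Lemmas \ref{l2.1} and \ref{l2.2} are forms of Pratt's comparison of risk aversion \cite{Pr}, so the case $d=1$ of Theorem \ref{t2.1} is close to his theorem. The last step of Lemma \ref{l4.3} is the characterization of inner product spaces by flat bisectors (see Day \cite{Day}). Lemma \ref{l4.1} is related to the criterion of Hardy, Littlewood and P\'olya \cite[Theorem 106]{HLP} for convexity of a quasi-arithmetic mean. That criterion would require concavity in the squared radius, whereas the exact condition turns out to be concavity in the radius.

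\section{One-sided solutions for finite horizons}

By a \emph{model} we mean any adapted process $Y$ in $\R^d$ with $Y_0=0$, together with an adapted discount factor $Z$ with values in $[0,1]$ and $Z_0=1$. Time may be discrete, or continuous with right-continuous paths. The value is $V(x)=\sup_\tau E(Z_\tau g(x+Y_\tau)\mathbf 1_{\{\tau<\infty\}})$. This includes (\ref{e1.1}), as well as stochastic volatility, regime switching and random horizons.

Adjoin a point $\infty$ to $\R^d$, with $x+\infty=\infty$ and $g(\infty)=0$. For a stopping time $\tau$, let $\nu_\tau$ be the probability measure on $\R^d\cup\{\infty\}$ with $\nu_\tau(B)=E(Z_\tau\mathbf 1_{\{\tau<\infty,\,Y_\tau\in B\}})$ for Borel sets $B\subset\R^d$. Then
\begin{equation}\label{e2.1}
D=\Big\{x:\ g(x)>0\ \text{ and }\int[g(x+s)-g(x)]\,\nu_\tau(ds)\le0\ \text{ for all }\tau\Big\}.
\end{equation}

Write $x=(x_1,x')\in\R\times\R^{d-1}$ and $e=(1,0,\dots,0)$. In this section and the next we assume the following.
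\begin{itemize}
\item[(A)] $g$ is continuous, not identically zero, and $g(x)\le Ce^{C|x|}$ for some $C$. Each \emph{profile} $t\mapsto g(t,x')$ is increasing and tends to $0$ as $t\to-\infty$.
\end{itemize}
Let $\LL$ be the class of finite, nonzero functions of the form
$$
\varphi(y)=\int_{-\infty}^y p(u)\,du,\qquad p\ge0\ \text{ logconcave},
$$
and set $\varphi(-\infty)=0$. Every $\varphi\in\LL$ is logconcave.

\begin{thm}\label{t2.1}
Let $d\ge1$ and assume {\rm(A)}. The following are equivalent.
\begin{enumerate}
\item[\upshape(i)] The solution is one-sided in the direction $e$ for every random walk, with $q=0$ and $T=1$.
\item[\upshape(ii)] It is one-sided in the direction $e$ for every L\'evy process, every $q\ge0$ and every $T<\infty$.
\item[\upshape(iii)] It is one-sided in the direction $e$ in every model.
\item[\upshape(iv)] $g(x)=\varphi(x_1-f(x'))$ for some $\varphi\in\LL$ and some $f:\R^{d-1}\to(-\infty,\infty]$. For $d=1$, this means $g\in\LL$.
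\end{enumerate}
\end{thm}

\begin{rem}\rm
The class $\LL$ contains $(e^x-K)^+$ and $(K-e^{-x})^+$, their capped versions, and the logistic function. It contains $(x^+)^\nu$ if and only if $\nu\ge1$. Thus the Novikov--Shiryaev problem, whose perpetual solution is one-sided for every $\nu>0$, retains this property for all finite horizons exactly when $\nu\ge1$. In the direction $(1,\dots,1)$, condition (iv) covers $\varphi(\log H(e^{x_1},\dots,e^{x_d}))$ for any continuous $H\ge0$ that is positively homogeneous of degree one. Basket and maximum options are examples.
\end{rem}

\begin{rem}\label{r2.2}\rm
For a L\'evy process, the value increases as $T\uparrow\infty$ or $q\downarrow0$, and the limiting stopping region is the intersection of the approximating ones. Intersections preserve one-sidedness and convexity. Moreover, speeding up the process has the same effect as lowering $q$ and raising $T$. Hence a property of either kind that holds for all L\'evy processes with one fixed $q>0$ holds for all $q\ge0$. For $d=1$ and $g\in\LL$, the finite-horizon thresholds increase to the perpetual threshold of \cite{LY}.
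\end{rem}

The proof of the theorem rests on three lemmas, which are established in Section 6.

\begin{lem}\label{l2.1}
Let $\varphi\in\LL$, $y<z$ and $\varphi(y)>0$. There is $\kappa\ge0$ such that
$$
\varphi(z+\sigma)-\varphi(z)\le\kappa\,[\varphi(y+\sigma)-\varphi(y)]\quad\text{for all }\sigma\in[-\infty,\infty).
$$
\end{lem}

\begin{lem}\label{l2.2}
Let $\varphi$ be continuous, increasing and nonzero, with $\varphi(-\infty)=0$. Suppose that there is $\Delta>0$ such that, for all $\eta\in(0,\Delta)$, $\theta\in(0,1)$ and $y<z$,
\begin{align*}
&\theta\varphi(y+\eta)+(1-\theta)\varphi(y-\eta)<\varphi(y)\\
&\qquad\Longrightarrow\quad\theta\varphi(z+\eta)+(1-\theta)\varphi(z-\eta)\le\varphi(z).
\end{align*}
Then $\varphi\in\LL$.
\end{lem}

\begin{lem}\label{l2.3}
Assume {\rm(A)}. Suppose that every profile of $g$ is logconcave and that, for $x,y\in\R^d$ and $t\ge0$,
\begin{equation}\label{e2.2}
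g(y)<g(x)\quad\Longrightarrow\quad g(y+te)\le g(x+te).
\end{equation}
Then $g(x)=\varphi(x_1-f(x'))$, where $\varphi$ is a nonzero profile of $g$ and $f$ takes values in $(-\infty,\infty]$.
\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{t2.1}]
Assume (iv), and let $x\in D$ and $t>0$. Put $y=x_1-f(x')$ and $z=y+t$. For $s\in\R^d$ let $\sigma=s_1-f(x'+s')+f(x')$, and for $s=\infty$ let $\sigma=-\infty$. Then $g(x+s)=\varphi(y+\sigma)$ and $g(x+te+s)=\varphi(z+\sigma)$. By Lemma \ref{l2.1},
$$
g(x+te+s)-g(x+te)\le\kappa\,[g(x+s)-g(x)]\quad\text{for all }s.
$$
Now (\ref{e2.1}) gives $x+te\in D$, which proves (iii). Clearly (iii) implies (i) and (ii).

For a finitely supported probability measure $\mu$ on $\R^d$, write $\mu g(x)=\int g(x+s)\mu(ds)$. We claim that each of (i) and (ii) implies
\begin{equation}\label{e2.3}
\mu g(x)<g(x)\quad\Longrightarrow\quad\mu g(x+te)\le g(x+te)\ \text{ for all }t\ge0.
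\end{equation}
Under (i) this is immediate, since $V=\max\{g,\mu g\}$ for the walk with step law $\mu$.

Under (ii), take the compound Poisson process with rate $1$ and jump law $\mu$, with $q=0$. Let $V_T$ be its value for horizon $T$. The growth bound in (A) gives $V_T\to g$ pointwise as $T\downarrow0$. Before the first jump a stopping time is a constant $u$, so its reward is at most
$$
e^{-u}g(x)+(1-e^{-u})\,\mu V_T(x)
$$
for some $u\in[0,T]$. If $\mu g(x)<g(x)$, it follows that $x\in D$ for small $T$, and hence $x+te\in D$. Comparison with stopping at the first jump or at $T$, whichever comes first, gives (\ref{e2.3}).

Apply (\ref{e2.3}) with $\mu$ carried by $\{\eta e,-\eta e\}$. Lemma \ref{l2.2} shows that every nonzero profile belongs to $\LL$. With $\mu$ a point mass, (\ref{e2.3}) is (\ref{e2.2}). Lemma \ref{l2.3} now gives (iv).
\end{proof}

\begin{rem}\label{r2.3}\rm
Let $g(x)=\varphi(-N(x))$, where $\varphi\in\LL$ and $N$ is a norm. Then in every model $x\in D$ implies $\alpha x\in D$ for $0\le\alpha\le1$. Indeed, $N(\alpha x+s)\ge N(x+s)-(1-\alpha)N(x)$, so Lemma \ref{l2.1} applies with $y=-N(x)$, $z=-\alpha N(x)$ and $\sigma=N(x)-N(x+s)$.
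\end{rem}

\section{One-sided solutions for L\'evy processes in $\R^d$}

We turn to the perpetual problem. We use the following result of Lin and Yao \cite[Theorem 3.1 and Section 5]{LY}. If $\varphi\ge0$ is nonconstant, increasing, logconcave and right-continuous on $\R$, then for any real L\'evy process and any $q\ge0$ the perpetual solution is one-sided. (The case of a decreasing process, set aside in \cite{LY}, is trivial.)

\begin{thm}\label{t3.1}
Let $d\ge2$, and let $g$ be logconcave and satisfy {\rm(A)}. The perpetual solution is one-sided in the direction $e$ for every L\'evy process and every $q\ge0$ if and only if $g(x)=\varphi(x_1-f(x'))$, where either
\begin{enumerate}
\item[\upshape(a)] $f$ is finite and affine and $\varphi$ is logconcave, or
\item[\upshape(b)] $f$ is convex and $\varphi\in\LL$.
\end{enumerate}
\end{thm}

\begin{col}\label{c3.1}
Let $g$ be logconcave and satisfy {\rm(A)} in each coordinate direction. The perpetual stopping region is an upper set in the coordinatewise order for every L\'evy process and every $q\ge0$ if and only if $g(x)=\varphi(a\cdot x)$ for some $a\in(0,\infty)^d$.
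\end{col}

\begin{proof}[\bf Proof of Theorem \ref{t3.1}]
In case (b), apply Theorem \ref{t2.1}. In case (a), the reward depends only on a linear functional of $Y$. This functional is a real L\'evy process in the filtration of $Y$, so by the Markov property the value is that of a one-dimensional problem. The result of Lin and Yao then applies.

Conversely, suppose that the solution is always one-sided. We take $q=0$ throughout.

{\it Step 1.} Let $Y$ be a Poisson process with jump $s=y-x$. If $g(y)<g(x)$, logconcavity gives $g(x+ns)\le g(x)$ for all $n\ge1$, so $x\in D$. Then $x+te\in D$, and hence $g(y+te)\le g(x+te)$. By Lemma \ref{l2.3}, $g(x)=\varphi(x_1-f(x'))$ with $\varphi$ logconcave. The superlevel sets of $g$ at levels in $(0,\sup g)$ are translates of the epigraph of $f$, so $f$ is convex. The set $\{f<\infty\}$ is open because $g$ is continuous.

{\it Step 2.} Suppose that $f$ is not a finite affine function. Then there are $a,s'\in\R^{d-1}$ with $f(a)$ and $f(a+s')$ finite and
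$$
\Delta:=f(a+2s')-2f(a+s')+f(a)\in(0,\infty].
$$
Fix $\eta\in(0,\Delta)$ and $\theta\in(0,1)$. Let $Y$ be compound Poisson, with jumps
$$
\big(f(a+s')-f(a)\pm\eta,\ s'\big)
$$
taken with probabilities $\theta$ and $1-\theta$. Start at $x=(f(a)+y,a)$. The quantity $x_1-f(x')$ equals $y$ initially and changes by $\pm\eta$ at the first jump. By convexity of $f$, each later jump changes it by at most $\eta-\Delta<0$, or leaves it at $-\infty$. Nothing is gained by continuing after the first jump, so
$$
V(x)=\max\{\varphi(y),\ \theta\varphi(y+\eta)+(1-\theta)\varphi(y-\eta)\}.
$$
One-sidedness along the line $x'=a$ gives the hypothesis of Lemma \ref{l2.2}. Therefore $\varphi\in\LL$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c3.1}]
Sufficiency is case (a) of the theorem. For necessity, fix $0<c<c'<\sup g$ and let $K=\{g\ge c\}$. The theorem, applied in each coordinate direction $e_i$, gives $t_i>0$ with $\{g\ge c'\}=K+t_ie_i$. So the closed convex set $K$ is invariant under the translations $t_ie_i-t_1e_1$, and hence under their linear span, which is a hyperplane. Thus $K$ is a half-space, and all the other level sets are its translates.
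\end{proof}

\section{On the convexity of the stopping region}

In this section $d\ge2$, and $g$ is continuous, not identically zero, and tends to $0$ at infinity. Write $\Omega=\{g>0\}$.

Let $0<R\le\infty$, and let $w:(-R,R)\to(0,\infty)$ be even and concave. If $R<\infty$, we also allow $w\equiv\infty$. For $0\le r<R$ define
\begin{equation}\label{e4.1}
m(r)=\exp\int_0^r\frac{u}{w(u)}\,du,\qquad G(r)=\int_r^R\frac{u}{m(u)}\,du,
\end{equation}
and put $G(r)=0$ for $r\ge R$. We call such a function $G$ \emph{admissible}.

\begin{thm}\label{t4.1}
Under these assumptions on $g$ and $d$, the following are equivalent.
\begin{enumerate}
\item[\upshape(i)] The perpetual stopping region is convex for every L\'evy process and every $q\ge0$.
\item[\upshape(ii)] The stopping region is convex in every model.
\item[\upshape(iii)] $g(x)=C\,G(|A(x-x_0)|)$ for some $C>0$, $x_0\in\R^d$, invertible matrix $A$ and admissible $G$.
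\end{enumerate}
\end{thm}

A positive concave function on the whole line is constant. This gives a characterization of the Gaussian functions.

\begin{col}\label{c4.1}
If $g>0$ everywhere, then {\rm(i)} holds if and only if $g(x)=C\exp(-|A(x-x_0)|^2)$ with $C$, $x_0$, $A$ as above.
\end{col}

\begin{rem}\rm
Up to constants, $w\equiv\infty$ gives $(R^2-|x|^2)^+$. The choice $w(r)=(R^2-r^2)/(2\nu-2)$ gives its $\nu$th power, $\nu>1$. A constant $w$ with $R<\infty$ gives a truncated Gaussian $(e^{-|x|^2/2w}-K)^+$. The powers with $\nu<1$, the cone $(1-|x|)^+$ and $e^{-|x|}$ are not admissible. The assumption $d\ge2$ is needed: on the line, $e^{-|x|}$ has a convex stopping region in every model by Remark \ref{r2.3}.
\end{rem}

For a radial reward $g(x)=G(|x|)$ with $G'(r)=-r/m(r)$, define
\begin{equation}\label{e4.2}
F_s(x)=m(|x|)\,[g(x+s)-g(x)],\qquad x\in\Omega,\ s\in\R^d\cup\{\infty\}.
\end{equation}
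The first lemma below yields sufficiency, and the other three yield necessity. Their proofs are in Section 6.

\begin{lem}\label{l4.1}
If $G$ is admissible, then every $F_s$ is convex on $\Omega$.
\end{lem}

\begin{lem}\label{l4.2}
If {\rm(i)} holds, then $g$ is logconcave.
\end{lem}

\begin{lem}\label{l4.3}
If {\rm(i)} holds, then after an affine change of coordinates $g(x)=G(|x|)$, where $G$ is strictly decreasing on $\{G>0\}=[0,R)$ for some $R\le\infty$.
\end{lem}

\begin{lem}\label{l4.4}
Suppose that {\rm(i)} holds and $g(x)=G(|x|)$ as in Lemma \ref{l4.3}. Let $\mathcal N$ be the set of $r\in(-R,R)\setminus\{0\}$ such that $G$ is differentiable at $|r|$, and put $m(r)=|r|/|G'(|r|)|$ on $\mathcal N$. Then $r\mapsto F_s(re_1)$ is convex on $\mathcal N$ for every $s\in\R^d$.
\end{lem}

Since $G$ is logconcave, $\mathcal N$ omits only countably many points of $(-R,R)$.

\begin{proof}[\bf Proof of Theorem \ref{t4.1}]
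All three statements are invariant under affine changes of coordinates and under multiplication of $g$ by a positive constant.

If (iii) holds, we may take $g(x)=G(|x|)$. By (\ref{e2.1}),
$$
D=\bigcap_\tau\Big\{x\in\Omega:\ \int F_s(x)\,\nu_\tau(ds)\le0\Big\}.
$$
This set is convex by Lemma \ref{l4.1}, so (ii) holds. Clearly (ii) implies (i). Now assume (i), and take $G$, $\mathcal N$ and $m$ from Lemmas \ref{l4.3} and \ref{l4.4}.

{\it Step 1: regularity.} Letting $|s|\to\infty$ in Lemma \ref{l4.4} shows that $m(r)G(|r|)$ is concave on $\mathcal N$. It is positive there, so it extends to a positive concave function on $(-R,R)$. The logconcave function $G(|r|)$ is locally Lipschitz on this interval. Hence $m$ extends to an even, positive, locally Lipschitz function, and $G$ is continuously differentiable on $[0,R)$ with $G'(r)=-r/m(r)$. By continuity, $r\mapsto F_s(re_1)$ is convex on all of $(-R,R)$.

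Write $G(r)=\psi(-r^2/2)$, so that $\psi'(-r^2/2)=1/m(r)$. For almost every $r$, the function $\psi$ is twice differentiable at $-r^2/2$, and there
$$
\frac{\psi''}{\psi'}=\rho(r):=\frac{m'(r)}{r\,m(r)}.
$$

{\it Step 2: small, almost orthogonal jumps.} Fix $\alpha\in\R$ and take $s=\varepsilon^2\alpha e_1+\varepsilon e_2$. Then
$$
-\tfrac12|re_1+s|^2=-\tfrac12r^2+y(r),\qquad y(r)=-\varepsilon^2(\alpha r+\tfrac12)-\tfrac12\varepsilon^4\alpha^2 .
$$
Since $y$ is affine in $r$, the function $2\varepsilon^{-4}[F_s(re_1)-y(r)]$ is convex. By Taylor's formula it converges, for almost every $r$, to $(\alpha r+\frac12)^2\rho(r)$ as $\varepsilon\to0$. Convex functions that converge on a dense set converge everywhere to a convex function. Taking $\alpha=0$, we may therefore choose $\rho$ to be continuous. By scaling and passing to limits,
\begin{equation}\label{e4.3}
\ell^2\rho\ \text{ is convex on }(-R,R)\text{ for every affine function }\ell.
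\end{equation}

{\it Step 3: concavity of $1/\rho$.} Take a nonconstant $\ell$ vanishing at a point of $(-R,R)$. Then $\ell^2\rho$ has a horizontal tangent at height $0$ there, so (\ref{e4.3}) gives $\rho\ge0$.

Suppose that $\rho(r_1)=0$. For any $r_2\ne r_1$, choose a nonconstant $\ell$ with $\ell(r_2)=0$. Then $\ell^2\rho$ vanishes at $r_1$ and $r_2$, so $\rho=0$ between them. Thus either $\rho\equiv0$ or $\rho>0$ everywhere.

In the second case put $w=1/\rho$, and let $\ell$ agree with $w$ at $r_1$ and $r_2$. Then $\ell^2\rho=\ell$ at these two points. By (\ref{e4.3}), $\ell^2\rho\le\ell$ between them, that is, $\ell\le w$. Hence $w$ is concave.

Finally, $m(r)=m(0)\exp\int_0^ru\rho(u)\,du$ and $G(r)\to0$ as $r\uparrow R$. So $m(0)G$ has the form (\ref{e4.1}). If $\rho\equiv0$, then $R<\infty$ because $G$ is finite. This proves (iii).
\end{proof}

\section{Concluding remarks}

The results show how far the link between logconcavity and thresholds extends.
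\begin{itemize}
\item[(i)] Logconcavity of the reward suffices when the horizon is infinite and the level sets are flat.
\item[(ii)] With a finite horizon, or with curved convex level sets, the derivative of the profile must be logconcave. Once it is, and the level sets are translates, no assumption on the process is needed.
\item[(iii)] In dimension $d\ge2$, a reward vanishing at infinity has convex stopping regions under all L\'evy processes exactly when it belongs to the family (\ref{e4.1}), up to scaling and an affine change of coordinates.
\end{itemize}

These are statements about shape, and they do not give explicit boundaries. Theorem \ref{t3.1} assumes logconcavity, and Theorem \ref{t4.1} does not cover rewards with unbounded level sets. The necessity proofs use only processes with a drift and finitely many jump sizes. They do not exclude larger classes of rewards for a fixed process, such as Brownian motion.

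\section{Proofs of Lemmas \ref{l2.1}--\ref{l2.3} and \ref{l4.1}--\ref{l4.4}}

\begin{proof}[\bf Proof of Lemma \ref{l2.1}]
If $\varphi(z)=\sup\varphi$, take $\kappa=0$. Otherwise $y$ and $z$ are interior points of the interval $\{p>0\}$, and we take $\kappa=p(z)/p(y)$. Logconcavity gives $p(z+u)\le\kappa p(y+u)$ for $u\ge0$, and the reverse inequality for $u\le0$. Integrate in $u$ from $0$ to $\sigma$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l2.2}]
Let $\delta_\eta(y)=\varphi(y+\eta)-\varphi(y)$. The hypothesis says that $\theta\delta_\eta(y)<(1-\theta)\delta_\eta(y-\eta)$ implies $\theta\delta_\eta(z)\le(1-\theta)\delta_\eta(z-\eta)$ for $z>y$. If $\delta_\eta(y-\eta)>0$, let $\theta$ increase to $\delta_\eta(y-\eta)/[\delta_\eta(y-\eta)+\delta_\eta(y)]$. This gives
$$
\delta_\eta(y-\eta)\,\delta_\eta(z)\le\delta_\eta(y)\,\delta_\eta(z-\eta),\qquad z>y.
$$
Hence, on every lattice of mesh $\eta$, the values of $\delta_\eta$ form a logconcave sequence without internal zeros. Now $\delta_\eta$ is a sum of $n$ consecutive values of $\delta_{\eta/n}$, and such sequences are closed under convolution. So $\delta_\eta$ is logconcave on every lattice of mesh $\eta/n$. By continuity, $p_\eta=\delta_\eta/\eta$ is a logconcave function.

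As $\eta\downarrow0$, we have $\int_a^bp_\eta\to\varphi(b)-\varphi(a)$. Choose three consecutive bounded intervals $I_1,I_2,I_3$, across each of which $\varphi$ has a positive increment. For some $c>0$ and all small $\eta$, each of $I_1$ and $I_3$ contains a point where $p_\eta\ge c$. Hence $p_\eta\ge c$ on $I_2$.

Suppose that $p_\eta(y)=M\ge c$. Then $p_\eta\ge\sqrt{cM}$ on the half, adjacent to $y$, of the segment from $y$ to the farther endpoint of $I_2$. That half has length at least $|I_2|/4$. Since the integrals of $p_\eta$ are locally bounded, the functions $p_\eta$ are locally uniformly bounded. Therefore $\varphi$ is locally Lipschitz, and $\varphi'$ equals the logconcave function $\liminf_{\eta\downarrow0}p_\eta$ almost everywhere.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l2.3}]
A nonzero profile is strictly increasing wherever it lies strictly between $0$ and its supremum. Let $\varphi_1,\varphi_2$ be two nonzero profiles, and let $c>0$ be below both suprema. There are unique $a_i$ with $\varphi_i(a_i)=c$.

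For $\varepsilon>0$ we have $\varphi_1(a_1-\varepsilon)<\varphi_2(a_2)$. So (\ref{e2.2}) gives $\varphi_1(a_1-\varepsilon+t)\le\varphi_2(a_2+t)$ for $t\ge0$. Letting $\varepsilon\downarrow0$ and exchanging the profiles, we obtain
$$
\varphi_1(a_1+t)=\varphi_2(a_2+t),\qquad t\ge0.
$$
In particular, $a_2-a_1$ does not depend on $c$. Letting $c\downarrow0$ shows that $\varphi_2$ is a translate of $\varphi_1$. Let $f(x')$ be the shift of the profile at $x'$ relative to a fixed nonzero one, and put $f(x')=\infty$ when the profile is zero.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l4.1}]
If $R=\infty$, then $w$ is constant. In this case
$$
F_s(x)=w\big[e^{-(x\cdot s+|s|^2/2)/w}-1\big],\qquad F_\infty=-w,
$$
and both are convex.

Let $R<\infty$. Approximate $w$ by dilating it slightly and mollifying, or by large constants if $w\equiv\infty$. The corresponding functions $m$, $G$ and $F_s$ converge pointwise. We may thus assume that $w$ is smooth, even, concave and positive near $[-R,R]$. Put
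$$
\rho=1/w,\qquad k(u)=-w'(u)/u\ge0 .
$$
On $[0,R]$ the functions $\rho(u)$ and $uk(u)$ are increasing, and $\rho'=uk\rho^2$.

{\it Step 1: an inequality for $w$.} We claim that
\begin{equation}\label{e6.1}
[k(\alpha)-k(\beta)]\,\alpha^2\rho(\alpha)^2\le\rho(\beta)-\rho(\alpha),\qquad0<\alpha<\beta\le R.
\end{equation}
From $\beta k(\beta)\ge\alpha k(\alpha)$ we get $k(\alpha)-k(\beta)\le k(\alpha)(\beta-\alpha)/\beta$. Concavity gives $w(\alpha)-w(\beta)\ge\alpha k(\alpha)(\beta-\alpha)$. Hence
$$
\alpha^2[k(\alpha)-k(\beta)]\le w(\alpha)-w(\beta).
$$
Multiplying by $\rho(\alpha)^2$ and using $\rho(\alpha)\le\rho(\beta)$ proves (\ref{e6.1}).

{\it Step 2: the second derivative.} Fix $x\in\Omega$ with $r=|x|>0$, and a unit vector $v$ with $x\cdot v\ge0$. Suppose first that $u=|x+s|<R$. Subscripts $0$ and $1$ denote values at $r$ and $u$, respectively. Put
$$
a=\rho_0\,x\cdot v,\quad z=\rho_1\,(x+s)\cdot v,\quad P=\frac{m_0}{m_1},\quad F=m_0(G_1-G_0).
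$$
Then $0\le a\le r\rho_0$ and $|z|\le u\rho_1$. At the point $x$ we have
$$
\partial_vm=m_0a,\qquad\partial_v^2m=m_0[\rho_0+(1+k_0)a^2],
$$
$$
\partial_vg=-\frac{w_0a}{m_0},\qquad\partial_v^2g=\frac{w_0a^2-1}{m_0}.
$$
The derivatives of $g$ at $x+s$ are given by the same formulas, with $z$ in place of $a$ and subscript $1$ in place of $0$. The product rule yields
\begin{equation}\label{e6.2}
\partial_v^2F_s(x)=Pw_1(z^2-2az)+w_0a^2+1-P+F\,[\rho_0+(1+k_0)a^2].
\end{equation}
For fixed $r$, $a$ and $u$, the right-hand side is smallest at $z=\min\{a,u\rho_1\}$. Denote this smallest value by $H(u)$, and let $z$ have this value from now on. At $u=r$ we have $z=a$, $P=1$ and $F=0$, so $H(r)=0$.

{\it Step 3: $H\ge0$.} Differentiation in $u$ gives
$$
P'=-u\rho_1P,\qquad F'=-uP,\qquad(Pw_1)'=-uP(1+k_1).
$$
Where $z<a$, we also have $w_1z'=1+uk_1z$. Substituting, we find for almost every $u$ that
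$$
H'(u)=-uP\Big[(a-z)^2+\frac{2(a-z)}{u}+k_0a^2-k_1z^2+\rho_0-\rho_1\Big].
$$
If $u>r$, then $z=a$ and the bracket equals $(k_0-k_1)a^2-(\rho_1-\rho_0)$. This is nonpositive by (\ref{e6.1}) with $(\alpha,\beta)=(r,u)$, since $a\le r\rho_0$.

If $u<r$, then $0\le z\le a$ and the bracket is at least $\rho_0-\rho_1-(k_1-k_0)z^2$. This is nonnegative by (\ref{e6.1}) with $(\alpha,\beta)=(u,r)$, since $z\le u\rho_1$.

Thus $H$ has its minimum at $u=r$, and $H\ge0$ on $[0,R]$.

{\it Step 4: the edge of the support.} If $|x+s|>R$ or $s=\infty$, then (\ref{e6.2}) holds with $P=0$ and $F=-m_0G_0$. Its value is
$$
H(R)+\frac{m_0}{m(R)}\,[w(R)a^2+1]\ge0.
$$
By continuity the bounds also hold at $x=0$. A line contains at most two points with $|x+s|=R$. At these points $g(x+s)$ attains its minimum $0$, so the derivative of $F_s$ along the line cannot jump downward. Hence $F_s$ is convex on every line.
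\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l4.2}]
Parametrize a line with direction $e$ by $y\in\R$, and let $h$ be $\log g$ along it. For $Y_t=te$ and discount rate $c>0$, the point $y$ belongs to $D$ if and only if $h(y)>-\infty$ and $y$ maximizes $h(t)-ct$ over $t\ge y$.

Suppose that $y_1<z<y_2$, that $h(y_1)$ and $h(y_2)$ are finite, and that $h(z)$ lies below the chord. The slopes $s_1$ from $y_1$ to $z$ and $s_2$ from $z$ to $y_2$ then satisfy $s_1<s_2$; they are infinite if $h(z)=-\infty$. Reversing $e$ if necessary, we may assume that $s_2>0$. Put
$$
c^*=\sup_{t>0}\frac{h(z+t)-h(z)}{t}\in[s_2,\infty],\qquad M(c)=\max_{t\ge0}\,[h(z+t)-ct].
$$
For $0<c<c^*$ we have $z\notin D$, and the maximum $M(c)$ is attained at a point of $D$ to the right of $z$.

We claim that $h(y_1)+c(z-y_1)>M(c)$ for some such $c$. If $c^*=\infty$, this holds for large $c$ because $h$ is bounded above. If $c^*<\infty$, then
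$$
h(z+t)-ct\le\min\{h(z)+(c^*-c)t,\ \sup h-ct\},
$$
so $M(c)\to h(z)$ as $c\uparrow c^*$. On the other hand, $h(y_1)+c(z-y_1)$ tends to $h(z)+(c^*-s_1)(z-y_1)>h(z)$. This proves the claim.

For this $c$, the maximum of $h(t)-ct$ over $t\ge y_1$ is attained at a point of $D$ to the left of $z$. This contradicts the convexity of $D$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l4.3}]
Put the origin at a maximum point of $g$, and fix a two-dimensional subspace $\Pi$. By Lemma \ref{l4.2}, the sets $K_c=\{g\ge c\}\cap\Pi$, $0<c<\max g$, are compact and convex, with $0$ in their interior. We take $q=0$ throughout.

{\it Step 1: the maxima on parallel lines are collinear.} For a unit vector $e\in\Pi$, write the points of $\Pi$ as $ye^\perp+te$. Let $I$ be the open interval of those $y$ whose line meets $\Omega$. On such a line $g$ attains its maximum on a compact interval $[a_-(y),a_+(y)]$.

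For $Y_t=te$, we have $D\cap\Pi=\{t\ge a_-(y)\}\cap\Omega$. Hence $a_-$ is convex on $I$. Similarly, $Y_t=-te$ shows that $a_+$ is concave.

Fix one level set $K$. Call $e$ \emph{regular} if $\partial K$ contains no segment parallel to $e$; only countably many directions are not regular. For regular $e$, the nonnegative concave function $a_+-a_-$ vanishes on a supporting line of $K$. This is an interior point of $I$, so the function vanishes identically. Thus $g$ has a unique maximum on each line parallel to $e$ that meets $\Omega$, and these maxima lie on one line $L_e$ through $0$. In particular, each supporting line of each $K_c$ that is parallel to $e$ touches $K_c$ at a single point, which lies on $L_e$.

If $g$ had a second maximum point in $\Pi$, all the lines $L_e$ would be the same line $L$. Then $K$ and $K\cap L$ would have the same support function, which is impossible. So the maximum point is unique.

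{\it Step 2: the level sets are homothetic and symmetric.} Let $S_c(\theta)$ be the support function of $K_c$ at the unit normal $n(\theta)$. When $n(\theta)$ is orthogonal to a regular $e$, the contact point is $S_c(\theta)n(\theta)+S_c'(\theta)n'(\theta)$, and it lies on $L_e$. Hence $S_c'/S_c$ at $\theta$ is independent of $c$, and is unchanged when $\theta$ is replaced by $\theta+\pi$.

The functions $\log S_c$ are Lipschitz, so $S_c/S_{c'}$ is constant. Also $S_c(\theta+\pi)/S_c(\theta)$ is constant, and hence equal to $1$. Any two rays lie in a common plane. It follows that $g(x)=G(N(x))$ on $\R^d$, where $N$ is a norm. The function $G$ is logconcave with a unique maximum, so it is strictly decreasing on $\{G>0\}$.

{\it Step 3: the norm is Euclidean.} Let $e\in\Pi$ be regular. For a Poisson process with jump $s$, logconcavity gives
$$
D=\{x\in\Omega:\ g(x+s)\le g(x)\}.
$$
Take $s=\pm2\varepsilon e$. In a fixed small disc about $0$, and for all small $\varepsilon$, the sets
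$$
\{z:N(z+\varepsilon e)\le N(z-\varepsilon e)\}\quad\text{and}\quad\{z:N(z+\varepsilon e)\ge N(z-\varepsilon e)\}
$$
are therefore convex. So is their intersection. Rescaling and letting $\varepsilon\downarrow0$ shows that
$$
B=\{z\in\Pi:\ N(z+e)=N(z-e)\}
$$
is convex. On each line parallel to $e$, the convex function $N$ has a unique minimum, so $B$ meets that line exactly once. Since $0\in B$, the set $B$ is a line through $0$.

By homogeneity, $N(z+te)=N(z-te)$ for all $z\in B$ and $t\in\R$. Thus $N$ is invariant on $\Pi$ under a linear reflection that reverses $e$. These reflections preserve the ellipse of maximal area in the unit ball of $N$ in $\Pi$, so they are orthogonal for the inner product it defines. Since regular directions are dense, $N$ is invariant under all orthogonal reflections, and is Euclidean on $\Pi$. The parallelogram law now holds in every plane, and hence in $\R^d$.
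\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l4.4}]
Write $e=e_2$. By symmetry and continuity in $s$, we may assume that $s\cdot e>0$. Let $Y_t=te+s\,n_t$, where $n_t$ is a Poisson process of rate $\lambda$, and let $q=0$. Denote the value and the stopping region by $V_\lambda$ and $D_\lambda$.

Start the process at a point $y$ with $y\cdot e\ge0$. The reward then decreases until the first jump, and after time $L$ the process is at distance at least $L$ from the origin. Hence
$$
V_\lambda(y)\le g(y)+\lambda L\max g+\sup_{|z|\ge L}g(z)\quad\text{for every }L>0.
$$
Consequently,
\begin{equation}\label{e6.3}
V_\lambda\to g\ \text{ uniformly on }\{y\cdot e\ge0\}\text{ as }\lambda\downarrow0.
\end{equation}

Fix $r\in\mathcal N$ and $\theta\in\R$, and put $x=re_1+\lambda\theta e$. We claim that, for all sufficiently small $\lambda$,
\begin{equation}\label{e6.4}
x\in D_\lambda\ \text{ if }\theta>F_s(re_1),\qquad x\notin D_\lambda\ \text{ if }\theta<F_s(re_1).
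\end{equation}
Let $y_t=x+te$. For $W=g$ or $W=V_\lambda$, define
$$
J_W(t)=e^{-\lambda t}g(y_t)+\int_0^t\lambda e^{-\lambda u}W(y_u+s)\,du .
$$
Before the first jump, any stopping time equals a constant $t\in[0,\infty]$. If $t$ is finite, its reward is at most $J_{V_\lambda}(t)$ by the strong Markov property. Stopping at time $t$ or at the first jump, whichever is earlier, earns exactly $J_g(t)$.

For small $t$ the function $J_W$ is absolutely continuous. Since $y_t\cdot e=\lambda\theta+t$, we have almost everywhere
\begin{equation}\label{e6.5}
J_W'(t)=\frac{\lambda e^{-\lambda t}}{m(|y_t|)}\Big\{m(|y_t|)\,[W(y_t+s)-g(y_t)]-\theta-\frac t\lambda\Big\}.
\end{equation}
The function $m$ is continuous at $|r|$ along $\mathcal N$, because $\log G$ is concave and differentiable there. Together with (\ref{e6.3}), this shows that the first term in braces tends to $F_s(re_1)$ as $(t,\lambda)\to(0,0)$, for both choices of $W$.

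If $\theta<F_s(re_1)$ and $\lambda$ is small, then $J_g'>0$ almost everywhere near $t=0$. Hence $x\notin D_\lambda$.

If $\theta>F_s(re_1)$, there is $t_0>0$ such that $J_{V_\lambda}'\le0$ almost everywhere on $[0,t_0]$ for all small $\lambda$. A stopping time with $t\le t_0$ therefore earns at most $g(x)$. A stopping time with $t>t_0$ earns at most $V_\lambda(y_{t_0})+\lambda t_0\max g$. By (\ref{e6.3}), this bound tends to $g(re_1+t_0e)<g(re_1)$, while $g(x)\to g(re_1)$. Hence $x\in D_\lambda$ for small $\lambda$, and (\ref{e6.4}) is proved.

Finally, let $r_1,r_2$ and $r=\alpha r_1+(1-\alpha)r_2$ belong to $\mathcal N$, where $0<\alpha<1$. Choose any $\theta_i>F_s(r_ie_1)$. For small $\lambda$, both points $r_ie_1+\lambda\theta_ie$ lie in the convex set $D_\lambda$, and hence so does their convex combination. By (\ref{e6.4}),
$$
F_s(re_1)\le\alpha\theta_1+(1-\alpha)\theta_2 .
$$
Letting $\theta_i\downarrow F_s(r_ie_1)$ gives the required convexity.
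\end{proof}

\end{document}
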